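# Convergence and resummation of incremental expansions for Hubbard-Peierls chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incremental expansion of the ground state energy of half-filled Hubbard-Peierls chains is analysed rigorously. No increment is positive, so every truncation is an upper bound. The error at order $N$ is $O(N^{-2}\ln^{15}N)$ for every finite $U\ge0$, uniformly in the dimerization and including the gapless equidistant chain. The exponent 2, previously observed numerically, cannot be raised. A resummation of the partition functions of the same open segments is shown to have error $O(N^{-4})$ up to a power of $\ln N$. Both estimates give error bounds for the dimerization at all values of the electron-phonon coupling.

---

The Su-Schrieffer-Heeger model [1] with a Hubbard repulsion $U$ is the simplest description of a correlated Peierls chain. Its dimerization results from a small difference between electronic and elastic energies, so finite size errors matter a great deal. Málek, Kladko and Flach [2] reduced these errors by combining exact diagonalization with an incremental expansion. They found that repulsion enhances the dimerization below an electron-phonon coupling $g_c=0.69$, a value later refined to $0.689348$ by perturbation theory [3]. From segments of up to 12 sites they also inferred that the energy error for the equidistant chain decays with an exponent $\nu(U)\ge2$.

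The method is now widely used as the numerical linked cluster expansion [4], but its accuracy at zero temperature is poorly controlled. Bethe ansatz finite size expansions [5] support $\nu=2$, but they apply only without dimerization. Arguments based on a gap deteriorate at weak dimerization, where the numerical method also has most difficulty. For Heisenberg chains, Schupp's inequality fixes the sign of the increments, while their decay has been fitted numerically [6]. Elementary cutting arguments [7] give an error $O(1/N)$ per site. We prove the exponent 2 for all dimerizations at once, without using integrability or a gap. We then show that the same segments determine the energy with exponent 4.

In units of the mean hopping the electronic Hamiltonian is

$$H=-\sum_x t_xB_x+U\sum_xV_x, \tag{1}$$

where $B_x=\sum_\sigma(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.})$ and $V_x=(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$. Strong bonds $t_s=1+\delta$ alternate with weak bonds $t_w=1-\delta$. We take $0\le\delta<1$; the case $\delta=1$ follows by continuity. At half filling the interaction differs from $Un_\uparrow n_\downarrow$ by the constant $U/4$ per site.

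Consider an open segment of $n$ dimers, that is $2n$ sites with strong end bonds. Let $E_n$ be its lowest energy, $Z_n=\mathrm{Tr}\,e^{-\beta H}$ and $F_n=-T\ln Z_n$, with $T=1/\beta$. We work in the full Fock space, and show below that $E_n$ is attained at half filling. Put $e=\lim E_n/n$ and $f=\lim F_n/n$. The exact energy per site is $\mathcal E=e/2$. With $E_0=0$, the increments and their truncated sum are [2]

$$I^{(n)}=E_{n+1}-2E_n+E_{n-1},\qquad \mathcal E(N)=\tfrac12(E_{N+1}-E_N). \tag{2}$$

Throughout, $C$ and $c$ are positive constants that depend only on an upper bound for $U$, never on $\delta$.

Our first result is that $I^{(n)}\le0$ for all $n$, and that for all $N\ge2$

$$0\le\mathcal E(N)-\mathcal E\le C\,\frac{\ln^{15}N}{N^2}. \tag{3}$$

Summing (3) shows that the surface energy $b=\lim(E_n-ne)$ exists and that

$$0\le ne+b-E_n\le C\,\frac{\ln^{15}n}{n},\qquad n\ge2. \tag{4}$$

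For the second result let $\beta$ be the largest power of 2 not exceeding $N^2/\ln^{18}N$. Define

$$\lambda_N=\max_{p}\frac{\sum p_ip_jZ_{i+j+2}}{\sum p_ip_jZ_{i+j+1}},\qquad \mathcal E^*(N)=-\frac T2\ln\lambda_N . \tag{5}$$

Here $0\le i,j<N/2$, and $p$ runs over real vectors with nonzero denominator. This generalized eigenvalue problem involves at most $N+1$ dimers, as does (2). For all sufficiently large $N$,

$$|\mathcal E^*(N)-\mathcal E|\le C\,\frac{\ln^{51}N}{N^4}. \tag{6}$$

The proof goes through low temperatures. We show that the two ends of a segment decouple when $n\gg\beta\ln\beta$, and that $e-f$ is of order $T^2$ up to logarithms. These two facts bound the entropy of a segment, which lets us return to $T=0$. Comparing the space and time directions on doubling scales is also the strategy of the recent proof of the Haldane gap [8]. In our case the chain may be gapless.

Let us first put (1) into reflection positive form. A Jordan-Wigner transformation of each spin species and a relabelling of the Pauli axes give

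$$H=-\frac12\sum_xt_x\sum_{\alpha=1}^4s^\alpha_xs^\alpha_{x+1}+\frac U4\sum_xY_{x\uparrow}Y_{x\downarrow}. \tag{7}$$

Here $Y_{x\sigma}=2n_{x\sigma}-1$ is the imaginary Pauli matrix. The real Pauli matrices are $s^1,s^2$ for spin up, with $[s^1,s^2]=-2iY_\uparrow$, and $s^3,s^4$ for spin down. Thus all $s^\alpha$ and $Y_\uparrow Y_\downarrow$ are real symmetric. Closing (7) periodically on $n$ dimers defines the *spin ring*, with ground state energy $E_n^\circ$ and partition function $Z_n^\circ$.

Take a pure state of two subsystems with reduced density matrices $\rho,\rho'$, and Hermitian operators $R,R'$. The inequality $2|uv|\le|u|^2+|v|^2$, applied in the Schmidt basis, gives [9]

$$2\langle R\otimes R'\rangle\le\mathrm{Tr}(\rho^{1/2}R\rho^{1/2}R)+\mathrm{Tr}(\rho'^{1/2}R'\rho'^{1/2}R'). \tag{8}$$

The matrix $\rho^{1/2}$ can be read as a state of the first subsystem joined to its complex conjugate mirror image. We call this *doubling*. By (8), cutting a chain at a bond and doubling both parts gives two states whose mean energy is at most the original one.

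In particular, a mirror symmetric chain has a ground state which is a positive semidefinite matrix. This state overlaps with the unit matrix, which is annihilated by $Y_{x\sigma}+Y_{\bar x\sigma}$ for every mirror pair $x,\bar x$. Hence $E_n$ is attained at half filling.

Next we introduce a transfer operator along the chain, as in the theory of Gaussian domination [10]. Up to a constant, each hopping term of (7) is $t_x(D_x^\alpha)^2/4$, where $D_x^\alpha=s_x^\alpha-s^\alpha_{x+1}$. Apply the Trotter formula with step $a$, treating the four values of $\alpha$ in turn, and use

$$e^{-at_x(D^\alpha_x)^2/4}=\mathbb E\,e^{i\sqrt{at_x/2}\,A\,D^\alpha_x}$$

with independent standard Gaussian variables $A$. Let $A_x$ denote all the variables on bond $x$. The trace factorizes over sites into factors $w(\sqrt{t_x}A_x-\sqrt{t_{x-1}}A_{x-1})$. Since the matrices are real, $\overline{w(A)}=w(-A)$.

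The bounded kernel $W(A,A')=w(\sqrt{t_w}A'-\sqrt{t_s}A)$ is a Hilbert-Schmidt operator on the Gaussian $L^2$ space. Absorbing constants, and taking $v(A)=\overline{w(\sqrt{t_s}A)}$, we obtain

$$Z_n=\lim_{a\to0}\langle v,(WW^\dagger)^{n-1}v\rangle,\qquad Z_n^\circ=\lim_{a\to0}\mathrm{Tr}(WW^\dagger)^n. \tag{9}$$

A limit of Stieltjes moment sequences is again such a sequence. Therefore

$$Z_n=\int_0^\lambda x^{n-1}d\mu(x),\qquad \lambda=e^{-\beta f}, \tag{10}$$

for a positive measure $\mu$. It follows that $F_n$ and $E_n$ are concave in $n$. Thus $I^{(n)}\le0$ for $n\ge2$, while $I^{(1)}\le0$ follows from a product trial state. Moreover

$$\Delta_n=E_{n+1}-E_n-e$$

decreases to zero, which is the lower bound in (3). Finally (9) gives $Z^\circ_{jn}\le(Z_n^\circ)^j$, and letting $j\to\infty$ gives

$$f\ge-\frac Tn\ln Z_n^\circ. \tag{11}$$

We now bound energy correlations by spin correlations. The tool is a Lee-Yang property. Such a theorem for the Hubbard model in a staggered field was proved by Rayudu, Misawa, Zhao and Takahashi [11]. We derive the version with sources at several times that we need. It applies to (1) on an open chain or an even fermion ring, with arbitrary real $t_x$.

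Put $\epsilon_x=(-1)^x$. For a complex vector $u$ define

$$O_\sigma(u)=\pm\sum_{x,y}\epsilon_xu_x\bar u_y\left(c^\dagger_{x\sigma}c_{y\sigma}-\tfrac12\delta_{xy}\right),$$

with the upper sign for spin up. For any such operators $O_j$ at imaginary times $\tau_j$, we claim that

$$\Big\langle\mathcal T\prod_j\big(1+z_jO_j(\tau_j)\big)\Big\rangle\ne0\quad\text{if all }\mathrm{Re}\,z_j>0. \tag{12}$$

At $U=0$, Wick's theorem gives for each species the factor $\det(1\mp\mathrm{diag}(z)\mathcal G)$, where $\mathcal G_{jk}=u_j^\dagger G(\tau_j-\tau_k)\epsilon u_k$. Here $G$ is the free propagator, taken on the diagonal as the mean of its two limits at zero. The hopping matrix anticommutes with $\epsilon$, so $\epsilon G(\tau)\epsilon=-G(-\tau)$. Hence $\mathcal G$ is anti-Hermitian. The matrix $\mathrm{diag}(z)^{-1}\mp\mathcal G$ then has positive definite Hermitian part and is invertible.

For $U>0$ let $M_{x\sigma}=O_\sigma(\mathbf e_x)$, with $\mathbf e_x$ the unit vector at $x$. Then $V_x=-M_{x\uparrow}M_{x\downarrow}$, and

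$$e^{-aUV_x}\propto1+\kappa M_{x\uparrow}M_{x\downarrow},\qquad \kappa=4\tanh(aU/4)>0.$$

Each Trotter factor is thus produced by adding two sources, applying $1+\kappa\,\partial_z\partial_{z'}$, and setting $z=z'=0$. The Lieb-Sokal lemma [12] states that if two polynomials $P,Q$ have no zeros in the product of right half-planes, then $P(\partial)Q$ has none there or vanishes identically. By Hurwitz's theorem the same alternative survives boundary values of the variables and the limit $a\to0$. The constant term is nonzero, so (12) follows.

We use (12) through a special case of the Rayleigh inequalities for stable polynomials [13]. Suppose that $p_0+ip_1z+ip_2z'+p_3zz'$ has no zeros in the right half-planes, with $p_0\ne0$, $p_1$ and $p_2$ real. Then

$$p_0p_3+p_1p_2\ge0. \tag{13}$$

To see this, normalize $p_0=1$ and divide by $zz'$. The result is $(z^{-1}+ip_1)(z'^{-1}+ip_2)+p_3+p_1p_2$, and the first product takes every value outside $(-\infty,0]$.

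Choose $u=\mathbf e_x\pm i\mathbf e_{x+1}$. This gives the two operators $M_{x\sigma}+M_{x+1,\sigma}\pm iB_{x\sigma}$, where $B_{x\sigma}$ is the spin $\sigma$ part of $B_x$. Particle-hole symmetry gives $\langle M_{x\sigma}\rangle=0$, so their means are imaginary. By (13), any two of these operators have nonnegative covariance. Add these inequalities separately for equal and for opposite signs, and sum over spins. With $M_x=M_{x\uparrow}+M_{x\downarrow}=2\epsilon_xS^z_x$, the result is

$$|\langle B_x(\tau);B_y(\tau')\rangle|\le\sum_{i=x,x+1}\ \sum_{j=y,y+1}\langle M_i(\tau)M_j(\tau')\rangle . \tag{14}$$

The semicolon denotes the connected, time ordered correlation.

For the interaction we need only the form $(O,O')=\langle O(\beta/2);O'(0)\rangle$, which is positive semidefinite on Hermitian operators. Let $\Gamma=\max_x(M_x,M_x)$. Then (14) gives the first of the bounds

$$(B_x,B_x)\le4\Gamma,\qquad(V_x,V_x)\le\Gamma/4. \tag{15}$$

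For the second, take $O_1,O_2=M_{x\uparrow},M_{x\downarrow}$ at time 0, and let $O_3,O_4$ be the same operators at time $\beta/2$. Odd moments vanish, and $G_{ij}=\langle\mathcal TO_iO_j\rangle\ge0$ by (13). Put $\omega=\langle\mathcal TO_1O_2O_3O_4\rangle$ and $\chi=G_{12}=G_{34}$. Then $(V_x,V_x)=\omega-\chi^2$, which we may assume positive. Setting $z_3=z_4=is$ in (12) and applying (13) yields

$$(1-\chi s^2)(\chi-\omega s^2)+s^2(G_{13}+G_{14})(G_{23}+G_{24})\ge0.$$

The four cross correlations sum to at most $\Gamma$. The choice $s^2=\omega^{-1/2}$ therefore gives $\sqrt\omega-\chi\le\Gamma/2$. Since $\sqrt\omega+\chi\le1/2$, this proves (15).

We can now show that the ends of a long segment decouple. For an open chain with $0\le t_x\le2$ and $\beta\ge1$, the argument of Koma and Tasaki [14] gives

$$|\langle M_x(\tau)M_y(\tau')\rangle|\le2e^{-|x-y|/8\beta}. \tag{16}$$

We recall it because the times are unequal. By spin rotation symmetry the left side equals $2|\langle S_x^+(\tau)S_y^-(\tau')\rangle|$. Conjugate all operators in the trace by $\exp\sum_j\theta_jn_{j\uparrow}$, where $\theta$ has slope $\pm1/4\beta$ between $x$ and $y$ and is constant elsewhere. With the appropriate sign, the two spin operators produce the factor $e^{-|x-y|/4\beta}$. The Hermitian part of $H$ changes in norm by at most $2|x-y|/(4\beta)^2$. Hölder's inequality and the bound $\|e^A\|_p\le\|e^{(A+A^\dagger)/2}\|_p$ for Schatten norms [15] then give (16).

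In a segment of $n+1$ dimers, multiply the first and last weak bonds by parameters $\theta,\theta'\in[0,1]$. Integrating $\partial_\theta\partial_{\theta'}\ln Z$ over the unit square gives $\ln Z_{n+1}-2\ln Z_n+\ln Z_{n-1}$. The integrand is $t_w^2$ times the double time integral of the covariance in (14). By (16) it is at most $C\beta^2e^{-n/4\beta}$. Summing twice over $n$, we find that $b(T)=\lim(F_n-nf)$ exists and that

$$0\le nf+b(T)-F_n(T)\le C\beta^3e^{-n/4\beta}. \tag{17}$$

The second ingredient is the bulk estimate

$$0\le e-f(T)\le CT^2\ln^{12}\beta,\qquad\beta\ge2. \tag{18}$$

We obtain it from (11) by showing two things about rings. Their thermal entropy is negligible once $\beta$ slightly exceeds their length, and their ground state energy per dimer is within $C/n^2$ of $e$.

Consider a sufficiently long spin ring of $L=2n$ sites. We first prove that for $\beta\ge1$

$$\mathrm{Prob}\{(N_\uparrow,N_\downarrow)\ne(n,n)\}\le4e^{-c\beta/\ell},\qquad\ell=L\ln^5L. \tag{19}$$

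Here $N_\sigma$ is the number of particles with spin $\sigma$. If a function $\Phi$ with $|\Phi|=1$ is inserted on every strong bond in (9), Hölder's inequality gives

$$|\mathrm{Tr}(\Phi WW^\dagger)^n|\le\mathrm{Tr}(WW^\dagger)^n. \tag{20}$$

We shall construct a $\Phi$ which acts as a chemical potential. It exploits the fact that $Y_\uparrow$ is a commutator of the operators in the hopping term.

Write $H$ as a sum of bond terms of norm at most $J_0\ge1$. Counting overlapping bonds shows that the $j$-fold commutator of $H$ with $D=D_x^\alpha$ has norm at most $(2J_0)^j(j+2)!$. Hence $D(\tau)=e^{\tau H}De^{-\tau H}$ has norm at most $C$ for $|\tau|\le\tau_*=1/8J_0$. It differs by at most $C2^{-m}$ from its Taylor polynomial of degree $m-1$, which is supported within distance $m$ of the bond.

Divide the time interval into $J$ windows of length $2\tau_0$, with $\tau_*/2\le\tau_0\le\tau_*$. Using Legendre polynomials $P_j$, define on $[0,\tau_0]$

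$$k(\tau)=\frac1{m\sqrt{\tau_0}}\sum_{j<m}(2j+1)P_j(1-2\tau/\tau_0).$$

Orthogonality gives $\int k^2=1$, and $\int kP=\sqrt{\tau_0}\,P(0)/m$ for every polynomial $P$ of degree below $m$.

In each window, measure time from the centre. For $\alpha=1,2$ let $\xi^{\alpha\pm}$ be the projections of the bond variables $A^\alpha$ on the normalized discretizations of $k(\pm\tau)$. These are four independent standard Gaussians. For real $\eta$, take $\Phi$ to be the product over windows of

$$\exp\big[i\eta(\xi^{1+}\xi^{2-}-\xi^{2+}\xi^{1-})\big].$$

The Gaussian integrals can be done exactly by completing the square. As $a\to0$, each window becomes $e^{-\tau_0H}\mathcal Oe^{-\tau_0H}$, where

$$\mathcal O=\mathcal T\prod_{\text{strong bonds}}\frac1{1+\eta^2}\exp\frac{\eta q+\frac12\eta^2\sum_{\alpha,\pm}(y^{\alpha\pm})^2}{1+\eta^2}. \tag{21}$$

On each bond,

$$y^{\alpha\pm}=\sqrt{t_s/2}\int_0^{\tau_0}k(\tau)D^\alpha(\pm\tau)\,d\tau,\qquad q=-i(y^{1+}y^{2-}-y^{2+}y^{1-}).$$

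The time ordered power series converge absolutely, because $\int|k|\le\sqrt{\tau_0}$. Taking the adjoint reverses time, exchanges $y^{\alpha+}$ with $y^{\alpha-}$ and conjugates the coefficients. So $\mathcal O$ is Hermitian.

Assume $|\eta|L\le1$. Write each factor of (21) as $1+\eta q+O(\eta^2)$ and expand the product. The terms involving $j$ specified bonds have norm at most $(C|\eta|)^j$.

Replacing every $D(\tau)$ by its Taylor polynomial changes the sum by at most $C2^{-m}$. After this replacement we have exactly

$$q=-\frac{it_s\tau_0}{2m^2}[D^1,D^2]=-\frac{t_s\tau_0}{m^2}(Y_{x\uparrow}+Y_{x+1,\uparrow}).$$

Terms containing an $O(\eta^2)$ remainder, or two bonds within distance $2m+2$, have total norm at most $C\eta^2Lm$. In all other terms the operators belonging to different bonds commute, so time ordering factorizes. These terms coincide with the corresponding terms of $\prod e^{\eta q}$, whose remaining terms obey the same bound. Every site belongs to exactly one strong bond. Therefore

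$$\|\mathcal O-e^{\gamma Q}\|\le C(\eta^2Lm+2^{-m}),\qquad Q=N_\uparrow-n,\quad\gamma=-\frac{2\eta t_s\tau_0}{m^2}. \tag{22}$$

Choose $m=\lceil3\log_2L\rceil$ and $|\eta|=c/(Lm^3)$ with $c$ small. The error in (22) is then at most $|\gamma|/2$, and $|\gamma|\ge c'/\ell$. Thus $\mathcal O\ge e^{\gamma Q}-|\gamma|/2>0$. By (20) and the monotonicity of eigenvalues,

$$Z_n^\circ\ge\mathrm{Tr}\big[e^{-\beta H}(e^{\gamma Q}-|\gamma|/2)^J\big]\ge(1+|\gamma|/2)^J\,Z_n^\circ\,\mathrm{Prob}\{\gamma Q>0\}.$$

Using both signs of $\eta$ and both species proves (19).

Now let $n$ be even, and compare the spin ring with the antiperiodic fermion ring. They coincide in the sector $N_\uparrow=N_\downarrow=n$. In the occupation basis their hopping matrix elements have equal absolute values, and those of the spin ring are nonpositive. So in every other sector the fermionic partition function is at most the spin one.

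Consequently (19) also holds for the fermion ring, with a larger prefactor, when $\beta\ge C\ell$. Letting $\beta\to\infty$ shows that both rings have their ground state in the common sector. It is unique by the Perron-Frobenius theorem.

Let $\Pi$ project on nonzero total spin in the fermion ring, and let $Z$ be its partition function. In a multiplet of nonzero spin at least two thirds of the states have $S^z\ne0$. Hence $\langle\Pi\rangle\le Ce^{-c\beta/\ell}$. The operator $M_x$ has no matrix elements between singlets, so the Schwarz inequality gives

$$(M_x,M_x)\le\frac2Z\mathrm{Tr}\big(\Pi e^{-\beta H/2}M_xe^{-\beta H/2}M_x\big)\le2\langle\Pi\rangle^{1/2}.$$

The variance of $H$ equals $(H,H)$. By (15) and the triangle inequality it is at most $CL^2e^{-c\beta/\ell}$. Therefore

$$\ln Z+\beta E_n^\circ=\int_\beta^\infty(\beta'-\beta)\,\mathrm{Var}_{\beta'}H\,d\beta'\le CL^2\ell^2e^{-c\beta/\ell}.$$

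Together with (19) this gives

$$\ln Z_n^\circ\le-\beta E_n^\circ+2\qquad\text{for }\beta\ge Cn\ln^6n. \tag{23}$$

It remains to compare $E_n^\circ$ with $ne$. Write the weak bond term of (7) as $-\sum_\alpha R^\alpha R'^\alpha$, where $R^\alpha$ and $R'^\alpha$ are $\sqrt{t_w/2}\,s^\alpha$ on the two sites of the bond. Take a ground state of the spin ring of $2p$ dimers, $p\ge2$, with fixed particle numbers. By the Perron-Frobenius theorem it is invariant under the translations and reflections of the dimerized ring.

Let $\varepsilon=E^\circ_{2p}/2p$, and let $-\zeta$ be the mean energy of a weak bond. Let $\rho_j$ be the density matrix of $j$ consecutive dimers, and put

$$\phi_j=\sum_\alpha\mathrm{Tr}(\rho_j^{1/2}R^\alpha\rho_j^{1/2}R^\alpha),$$

with $R^\alpha$ acting at an end of the block. Applying (8) to the two halves of the ring gives $\zeta\le\phi_p$. Doubling $\rho_{p-1}$ and joining both ends gives a trial state for $2p-2$ dimers. Hence

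$$\tfrac12E^\circ_{2p-2}\le(p-1)\varepsilon+\zeta-\phi_{p-1}\le(p-1)\varepsilon-(\phi_{p-1}-\phi_p). \tag{24}$$

The same difference also bounds the bulk energy:

$$2(e-\varepsilon)\le\phi_{p-1}-\phi_p. \tag{25}$$

To prove (25), put $j=p-1$ and $X=\rho_j^{1/2}$. We may assume $X>0$, by mixing the ring state with a small multiple of the identity and taking a limit afterwards. Let the Hermitian matrix $K$ solve

$$KX+XK=\sum_\alpha R^\alpha XR^\alpha .$$

Then $\mathrm{Tr}\,\rho_jK=\phi_j/2$. For $i\ge j$, take an open chain of $i$ dimers and replace the Hamiltonian of its first $j$ dimers by $K$. Join its right end to its conjugate mirror image by a weak bond, and call the resulting ground state energy $\tilde E_i$.

For $i=j$, the matrix $X$ is an eigenvector with eigenvalue zero. It overlaps with a positive semidefinite ground state, so $\tilde E_j=0$. For $i>j$, cutting at the weak bond next to the middle one and doubling gives $2\tilde E_i\ge\tilde E_{i-1}+\tilde E_{i+1}$. Since $\tilde E_i/i\to2e$, concavity implies $2e\le\tilde E_{j+1}$. Finally, the doubled state $\rho_{j+1}^{1/2}$ gives $\tilde E_{j+1}\le\phi_j+2\varepsilon-\phi_{j+1}$. This proves (25).

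Put $C_p=pe-E_{2p}^\circ/2=p(e-\varepsilon)$. Equations (24) and (25) give $C_{p-1}\ge(p+1)C_p/p$, so $(p+1)C_p\le2C_1$. Thus for even $n$

$$E_n^\circ/n\ge e-C/n^2. \tag{26}$$

Choose an even $n$ of order $\beta/\ln^6\beta$ for which (23) holds. Then (11) and (26) give $f\ge e-C/n^2-2T/n$. This proves (18) for large $\beta$, and the remaining range is absorbed in $C$.

We now return to open segments and prove (3). Let $T_k=2^{-k}$ and $n_k=16k\,2^k$. For $k\ge k_0$ and $n\ge n_k$, the remainder in (17) is at most $T_k$ at both temperatures $T_k$ and $2T_k$. Introduce the averaged entropy

$$S_n(T)=\frac{F_n(T)-F_n(2T)}T .$$

Since $F_n$ is concave in $T$, the function $S_n$ is nondecreasing and $E_n-F_n(T)\le TS_n(T)$. For $n_k\le n\le n_{k+1}$, equations (17) and (18) give

$$S_n(T_k)\le S_{n_k}(T_k)+(n-n_k)\frac{f(T_k)-f(2T_k)}{T_k}+2\le S_{n_k}(T_k)+Ck^{13}.$$

The unknown surface term $b(T)$ has cancelled here. Cooling cannot increase the entropy, so $S_{n_{k+1}}(T_{k+1})\le S_{n_{k+1}}(T_k)$. Starting from $S_n\le n\ln16$ at $k=k_0$, induction gives $S_{n_k}(T_k)\le Ck^{14}$. Consequently

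$$0\le E_n-F_n(T)\le Ck^{14}T_k\qquad(n_k\le n\le n_{k+1},\ T\le T_k). \tag{27}$$

Using (27), (17) and $f\le e$, we obtain

$$\sum_{n=n_k}^{n_{k+1}-1}\Delta_n=E_{n_{k+1}}-E_{n_k}-(n_{k+1}-n_k)e\le Ck^{14}T_k .$$

The sum has at least $n_k$ terms, and they are nonnegative and nonincreasing. Hence $\Delta_n\le Ck^{13}4^{-k}$ for $n\ge n_{k+1}$. For $n_{k+1}\le n\le n_{k+2}$ this is at most $C\ln^{15}n/n^2$. Since $\mathcal E(N)-\mathcal E=\Delta_N/2$, this proves (3) and (4).

We turn to the resummation (5), with $\beta=2^k$. By (10), $\lambda_N$ is the Lanczos approximation to the upper edge $\lambda$ of the measure $\mu$. As in the classical analysis of that method [16], we test it with Chebyshev polynomials. The additional difficulty is that the weight at the edge can be exponentially small in $\beta$. Equations (4) and (27) supply the required control.

Put $y=x/\lambda$ and normalize $\mu$ to a measure $\tilde\mu$ on $[0,1]$ with

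$$\ln\int y^{n-1}d\tilde\mu=\beta\,[nf+b(T)-F_n(T)].$$

By (17), $\tilde\mu(\{1\})=1$, and the right side is at most 1 at $n=n_k$. For $1\le n\le\beta$ it is therefore at most

$$1+\beta\big[E_{n_k}-E_n-(n_k-n)e\big]+\beta(E_n-F_n)+\beta n_k(e-f).$$

Equations (4), (27) and (18) now give

$$\int y^{n-1}d\tilde\mu\le e^{\Lambda\beta/n},\qquad\Lambda=Ck^{15}. \tag{28}$$

For $\kappa\ge\Lambda/\beta$, the choice $n=\lceil\sqrt{\Lambda\beta/\kappa}\,\rceil$ yields

$$\tilde\mu([e^{-\kappa},1])\le e^{2\sqrt{\Lambda\beta\kappa}}. \tag{29}$$

Let $r=\lceil2\sqrt{\Lambda\beta}\,\rceil$ and $\kappa_j=4^{-j}$ for $1\le j\le j_*$, where $\Lambda/\beta\le\kappa_{j_*}<4\Lambda/\beta$. Let $Q_j$ be the Chebyshev polynomial of degree $r$ for the interval $[0,1-\kappa_j]$, normalized by $Q_j(1)=1$. Then $|Q_j|\le1$ on $[0,1]$, and $|Q_j|\le2e^{-2r\sqrt{\kappa_j}}$ on $[0,1-\kappa_j]$. The test polynomial

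$$P(y)=y^r\prod_{j=1}^{j_*}Q_j(y)$$

has degree at most $Ck^{17/2}\sqrt\beta$. For our choice of $\beta$ this is below $N/2$ when $N$ is large.

For $j\ge2$, equation (29) with $\kappa=8\kappa_j$ bounds the mass of $[1-\kappa_{j-1},1-\kappa_j]$ by $e^{3r\sqrt{\kappa_j}}$. This interval therefore contributes at most $4e^{-r\sqrt{\kappa_j}}\le4e^{-2\Lambda}$ to $\int P^2d\tilde\mu$. By (28) with $n=2r+1$, the interval $[0,3/4]$ contributes at most $4e^{-2r+r/8}\le4e^{-2\Lambda}$. Since $\int P^2d\tilde\mu\ge1$, we obtain

$$0\le1-\frac{\lambda_N}\lambda\le\frac{\int(1-y)P^2d\tilde\mu}{\int P^2d\tilde\mu}\le\kappa_{j_*}+4j_*e^{-2\Lambda}\le Ck^{15}T.$$

Thus $0\le2\mathcal E^*(N)-f\le Ck^{15}T^2$. Combining this with (18) and $T\le2\ln^{18}N/N^2$ proves (6).

The equidistant chain at $U=0$ provides a check. Filling the one-particle levels gives $E_n=2-2/\sin[\pi/(4n+2)]$, and hence

$$\mathcal E(N)-\mathcal E\sim\frac{\pi}{24N^2}.$$

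The exponent in (3) is therefore optimal, and (6) is asymptotically more accurate than the original expansion.

Because the bounds are uniform in $\delta$, they can be used in the minimization over the lattice distortion. In the notation of [2] one has $\delta=gd$, and the total energy per site is $\mathcal W(d)=\mathcal E+d^2/2$ on $0\le d\le1/g$. Let $d_N$ minimize this expression with $\mathcal E$ replaced by $\mathcal E(N)$. Then

$$\mathcal W(d_N)-\min\mathcal W\le C\,\frac{\ln^{15}N}{N^2}$$

for every $g$. This includes the range $g\le0.4$, where the convergence observed in [2] became slow. If the minimum is nondegenerate, in the sense that $\mathcal W(d)\ge\mathcal W(d_0)+\kappa(d-d_0)^2$, then

$$|d_N-d_0|\le C\kappa^{-1/2}N^{-1}\ln^{15/2}N.$$

With $\mathcal E^*(N)$ in place of $\mathcal E(N)$, the bound improves to $C\kappa^{-1/2}N^{-2}\ln^{51/2}N$. In addition, (11) at $T\to0$ gives $E_n^\circ/2n\le\mathcal E$. One ring and two open segments thus enclose the exact energy in an interval free of unknown constants. By (3) and (26), its width is $O(N^{-2}\ln^{15}N)$ when $n$ is even and of order $N$.

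In summary, the incremental expansion converges monotonically with exponent 2 at every finite repulsion and every dimerization, and a resummation of the same segments raises the exponent to 4. These are asymptotic statements, and the constants and powers of the logarithm have not been optimized. The resummation requires accurate low temperature partition functions, and its performance on short segments remains to be tested. We have not treated the Heisenberg limit $U\to\infty$ or the exponential convergence expected at fixed $\delta>0$.
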